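\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\state}[2]{\par\medskip\noindent\textbf{#1.} {\itshape #2}\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}}
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\bx}{\mathbf{x}}
\begin{document}
\begin{frontmatter}
\title{A Proof of Type I Intermittency and Synchronised Cycles in Gumowski-Mira Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Type I intermittency and self similar windows have been observed numerically in the Gumowski-Mira map. We prove that both occur for an explicit range of the damping parameters, which includes the usual values $a=0.008$, $b=0.05$. Infinitely many intermittency thresholds accumulate at $\mu=-1$. Each has scaling index exactly $-1/2$, and chaotic attractors obeying this law occupy a set of parameters of positive density at the threshold. We also prove that linear mutual coupling gives a stable synchronised cycle for every $\mu>-1$ near $-1$ and, at the usual $a,b$, a stable synchronised fixed point for every $\mu$ in $[-0.39,0.995]$.
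\end{abstract}
\end{frontmatter}

\section{Introduction}

The Gumowski-Mira (GM) map~\cite{GM} is a planar recurrence known for the variety of its phase portraits and for their sensitivity to a control parameter $\mu$~\cite{Ot}. Ambika and Ambika~\cite{AA} traced these patterns to Type I intermittency. With damping parameters $a=0.008$, $b=0.05$, they measured a scaling index $-0.49$ at one threshold and observed self similar windows. The recent study of Fatoyinbo and Ghosh~\cite{FG}, which also reviews work on local bifurcations, identifies chaos numerically. The rigorous studies~\cite{CGM,KNP} concern conservative relatives of the map. We know of no proof that the dissipative map has intermittency or a chaotic attractor.

The index $-1/2$ goes back to Pomeau and Manneville~\cite{PM}. Homburg and Young~\cite{HY} proved intermittency laws for unimodal maps. D\'{\i}az, Rocha and Viana~\cite{DRV} proved that strange attractors have positive density in generic unfoldings of critical saddle node cycles. For a given planar map, the difficulty is to establish the global reinjection and the non degeneracy that such theorems assume.

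We do this for the GM map, without computer assistance, on a region of $(a,b)$ containing the values of~\cite{AA}. Near $\mu=-1$, every interval of length $7(1+\mu)^2/a$ contains an approximate copy of the quadratic family (Theorem 4). Every such interval also contains a threshold of chaotic Type I intermittency (Theorem 5). The mechanism is a relaxation oscillation whose phase is folded each time the orbit passes the origin.

Reduction to a limiting one dimensional map is a known strategy~\cite{WY,GWY}. Folds of slow-fast maps are studied in~\cite{JK}; here we also need the phase of the orbit. We adapt the rescaling near a homoclinic critical point from~\cite{DH,PT}, and the limit of long passages from~\cite{La,BSU}. The invariant measures come from a theorem of Berger~\cite{Be}.

For two linearly coupled maps, a synchronised 4 cycle was found in~\cite{AA} at $\mu=-0.39$. Synchronised fixed points appear in the simulations of~\cite{FG}, with a different, diffusive coupling. We prove that the coupling of~\cite{AA} gives stable synchronised states on whole intervals of $\mu$ (Theorem 6).

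Section 2 describes the motion near $\mu=-1$. Section 3 derives the return map and the sequence of windows. Intermittency is treated in Section 4 and the coupled maps in Section 5. Section 6 discusses the scope of the results.

\section{Dynamical States near $\mu=-1$.}

The GM map $F_\mu$ acts on points $\bx=(x,y)$ by
\begin{equation}
x_{n+1}=g(y_n)+f(x_n),\qquad y_{n+1}=-x_n+f(x_{n+1}),
\end{equation}
where $g(y)=y+a(1-by^2)y$ and $f(x)=\mu x+2(1-\mu)x^2/(1+x^2)$. Throughout, $a$ and $b$ are fixed and satisfy
\begin{equation}\label{region}
0<b\le 0.05,\qquad 0<a\le\sqrt{b/500}.
\end{equation}
With $c=b^{-1/2}$ this gives $c>4.47$, $a\le0.01$ and $ac<0.045$.

Put $\mu=-1+\eta$, $z_n=(-1)^n(x_n-2)$ and $w_n=(-1)^{n+1}y_n$. Then
\begin{equation}\label{zw}
z_{n+1}=z_n+g(w_n)+K_n(z_n),\qquad w_{n+1}=z_{n+1}-z_n+K_{n+1}(z_{n+1}),
\end{equation}
where
\[
K_n(z)=(1-\eta/2)k_n(z)-\eta z,\qquad k_n(z)=\frac{4(-1)^n}{1+(2+(-1)^nz)^2}.
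\]
This describes a particle whose speed is driven towards $c$. It meets a scatterer $k_n$ near the origin and is held by a weak spring. The equations are unchanged if we shift $n$ by one and reverse the signs of $z$ and $w$.

In the rest of this section $\eta=0$, and $k_n$ stands for $k_n(z_n)$. We have
\[
w_{n+1}-c=(1-2a)(w_n-c)+O(|w_n-c|^2)+k_n+k_{n+1}
\]
and $z_{n+1}-z_n=w_{n+1}-k_{n+1}$, with $k_n=O(|z_n|^{-2})$ and $k_n'=O(|z_n|^{-3})$. Sum these equations from $-\infty$ and apply the contraction principle to sequences with $w_n-c=O(n^{-2})$. For each $\theta\in\mathbb C$ this gives a solution, defined for large negative $n$, with
\[
z_n-c(n+\theta)\to0,\qquad w_n\to c\qquad(n\to-\infty).
\]
It is unique, since these limits force the bound on $w_n-c$. It is holomorphic in $\theta$, and the limits are locally uniform. We call it the \emph{incoming solution} of phase $\theta$. For real $\theta$ it continues to all $n$, and we write $\Gamma(\theta)=(x_0,y_0)$.

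Let $\mathcal U$ be the set of real points $(x_0,y_0)$ for which $z_n\to+\infty$ and $w_n\to c$ as $n\to+\infty$. The same equations show that $\mathcal U$ is open and that $w_n-c=O(n^{-2})$ locally uniformly on a complex neighbourhood of it. So the outgoing phase $\Theta=\lim(z_n/c-n)$ is holomorphic there. The \emph{scattering map} $S=\Theta\circ\Gamma$ satisfies $S(\theta+2)=S(\theta)+2$ wherever it is defined.

\state{Lemma 1}{The domain of $S$ contains a point $\theta_c$ and a compact interval $I$ such that
\[
S'(\theta_c)=0>S''(\theta_c),\qquad |I|<0.22,\qquad S'<-5\ \text{on } I,\qquad |S(I)|>3 .
\]
Moreover $\partial_\theta z_n>0$ at $\theta_c$ for all $n$.}

\step{Proof} Write $p_n=z_{n+1}-z_n$, so that $w_n=p_{n-1}+k_n$ and $p_n=g(w_n)+k_n$. On $[c-1,c+9]$ we have $0<g'\le1$, so $g$ moves points towards $c$ without crossing it. Put
\[
\xi=x_0,\qquad J_n=\partial_\theta z_n,\qquad \gamma_n=g'(w_n),\qquad q_n=(1+\gamma_n)k_n'.
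\]
Differentiation gives
\begin{equation}\label{var}
(\mathcal LJ)_n:=J_{n+1}-J_n-\gamma_n(J_n-J_{n-1})-q_nJ_n=0 .
\end{equation}
For speeds in the above range, $q_n$ has the sign of $-x_n$, and
\[
|k_n|\le4|x_n|^{-2},\qquad |q_n|\le16|x_n|^{-3},\qquad |k_n''|\le24|x_n|^{-4}.
\]

\step{The incoming part} Let $\theta$ increase from $-\infty$ as long as $\xi\le1$. If $p_n\ge4$ for all $n<0$, then $-x_{-2m}$ and $x_{1-2m}$ are at least $8m-1\ge7m$ for $m\ge1$. The kicks $2k_n$ of either sign therefore total at most $\frac8{49}\sum m^{-2}<0.27$. So $w_n$ and $p_n$ stay within $0.27$ of $c$ for $n<0$, and $p_n>4.2$. By continuity in $\theta$, the assumption $p_n\ge4$ never fails.

Among $n<0$, the $q_n$ of either sign satisfy $\sum|q_n|<0.057$ and $\sum|nq_n|<0.154$. Also $J_n\to c$ as $n\to-\infty$, and
$J_{n+1}-J_n=\sum_{i\le n}\gamma_{i+1}\cdots\gamma_nq_iJ_i$. Induction gives
\begin{equation}\label{Jin}
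0.8c\le J_n\le1.2c\quad(n\le0),\qquad |J_0-J_{-1}|\le0.09J_0 .
\end{equation}
Thus $\xi$ increases to $1$ at rate $J_0\ge0.8c$. The interval $I$ on which $1/4\le\xi\le1$ has length less than $0.22$.

\step{The outgoing part} Let $-1/4\le\xi\le1$ and $\kappa=k_0=4/(1+\xi^2)$. Then $2\le\kappa\le4$ and $\xi+2\kappa\ge5$. On $[c,c+4.27]$, which contains $w_0$, we have $w-g(w)<0.25$ and $g'>0.89$. Hence
\[
c+2\kappa-0.52\le p_0\le c+2\kappa+0.27,\qquad -x_1=\xi+p_0-4\ge4.95 .
\]
It follows that $-0.16<k_1<0$, $p_1>c+2.9$ and $x_2>16$. While $p_n\ge4$, both $x_{2m}$ and $-x_{2m+1}$ are at least $8(m+1)$ for $m\ge1$. The remaining kicks of either sign then total less than $0.09$. By induction,
\[
c-0.09\le w_n,\,p_n\le c+2\kappa+0.36\qquad(n\ge1).
\]
So $\Gamma(\theta)\in\mathcal U$, and for $n\ge1$
\begin{equation}\label{beta}
1.88a\le1-\gamma_n\le\beta a,\qquad
\beta=\beta(\kappa)=3\Big(1+\frac{2\kappa+0.36}{4.47}\Big)^2-1<24 .
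\end{equation}
For $n\ge1$, $q_n$ is positive at odd $n$ and negative at even $n$. Both $|q_{2m}|$ and $q_{2m+1}$ are at most $1/(32(m+1)^3)$ for $m\ge1$, so
\begin{equation}\label{qs}
\sum_{m\ge1}|q_{2m}|<0.0064,\qquad \sum_{m\ge1}2m|q_{2m}|<0.028,\qquad \sum_{m\ge1}2m\,q_{2m+1}<0.028 .
\end{equation}

\step{The adjoint equation} We seek a sequence $M_n$, bounded as $n\to+\infty$, with
\[
M_{n-1}=\gamma_nM_n+R_n,\qquad R_n=1+\sum_{i\ge n}q_iM_i .
\]
For $n\ge0$ this is equivalent to
\[
M_n=(1+\gamma_{n+1}+\gamma_{n+1}\gamma_{n+2}+\cdots)+\sum_{i>n}\pi_{ni}q_iM_i ,
\]
where $\pi_{ni}\in[0,i-n]$ is the sum of the first $i-n$ terms in the bracket. By \eqref{beta}, the bracket lies between $1/(\beta a)$ and $1/(1.88a)$. On $n\ge1$ the last term is an operator of norm at most $0.056$, by \eqref{qs}. So a solution exists, with $|M_n|<0.57/a$ for $n\ge1$. It is positive for large $n$. Backward induction, dropping the positive $q_i$, gives
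\begin{equation}\label{M}
M_n\ge\frac{1/\beta-0.016}{a}>\frac{0.025}a,\qquad \frac{M_i}{M_n}<23\qquad(n\ge0,\ i\ge1).
\end{equation}
The recursion extends $M_n$ to negative $n$. For any sequence $X$ put
\[
\mathcal W_n(X)=M_n(X_{n+1}-X_n)+R_{n+1}X_n=M_nX_{n+1}-\gamma_{n+1}M_{n+1}X_n .
\]
Then $\mathcal W_n(X)-\mathcal W_{n-1}(X)=M_n(\mathcal LX)_n$. Letting $n\to+\infty$, we find $\mathcal W_n(J)=cS'$ for every $n$.

\step{The first derivative} By \eqref{var} and \eqref{Jin}, $(J_1-J_0)/J_0$ is within $0.09$ of $q_0=(1+\gamma_0)\kappa'(\xi)$. Also $|\kappa'|\ge1.77$ for $1/4\le|\xi|\le1$. Since $R_1\ge-0.15M_0$, the first form of $\mathcal W_0$ gives $S'>0$ at $\xi=-1/4$. On $I$ we have $J_1<0$ and $\gamma_1\ge0.76$, so the second form gives
\[
-cS'\ge\frac{1/\beta-0.016}{a}\,(1.89|\kappa'|-0.33)J_0\ge\frac{1/\beta-0.016}{a}\,1.7\,|\kappa'|J_0 .
\]
Thus $S'<-5$ on $I$. The function $1/\beta$ is convex and $\beta(2.88)<16$, so
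\[
|S(I)|\ge\frac{1.7}{0.045}\int_2^{3.76}\Big(\frac1\beta-0.016\Big)d\kappa
\ge\frac{1.7}{0.045}\,(1.76)(0.0465)>3 .
\]

\step{The second derivative} The change of sign gives a zero $\theta_c$ of $S'$ with $|\xi|<1/4$. There $\mathcal W_n(J)=0$, that is,
\[
J_{n+1}/J_n=1-R_{n+1}/M_n=\gamma_{n+1}M_{n+1}/M_n .
\]
For $n>0$, \eqref{qs} and \eqref{M} now give $0<J_n/J_0\le e^{23(0.028)}<2$. For $n<0$ we get $0<M_n/M_0\le J_n/J_0\le1.5$. Summing the identity for $\mathcal W_n(\partial_\theta J)$ over all $n$ gives
\[
cS''(\theta_c)=\sum_nM_n\big[(1+\gamma_n)k_n''J_n^2+g''(w_n)(\partial_\theta w_n)^2\big].
\]
Here $g''(w_n)<0$ and $(1+\gamma_0)k_0''<-10.2$. The sum of $2|k_n''|$ is below $0.082$ over $n>0$ and below $0.044$ over $n<0$. Therefore
\[
\frac{cS''(\theta_c)}{M_0J_0^2}<-10.2+23\cdot2^2(0.082)+1.5^3(0.044)<0 .
\]
\done

\section{Return Map and Bifurcation Sequence.}

Now let $\eta>0$ be small, and put $Z=\eta z$ and $s=g(w)-Z$. For large $|z|$ and bounded $w,Z$, equation \eqref{zw} reads
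\begin{equation}\label{sf}
Z_{n+1}=Z_n+\eta\big(s_n+O(z_n^{-2})\big),\qquad w_{n+1}=(1-\eta)s_n-Z_n+O(z_n^{-2}).
\end{equation}
The slow curve is $g(w)-w=2Z$. Put $w_*=c/\sqrt3$ and $Z_*=aw_*/3$. Over $|Z|\le Z_*$ its upper branch $w=W(Z)$ falls from $2w_*$ to a fold at $w_*$, and its lower branch is $w=-W(-Z)$.

An outgoing orbit follows the upper branch to the fold, jumps to $-2w_*$ and returns along the lower branch. We call this an \emph{excursion}. The slow times spent on the two branches are
\begin{equation}\label{tau}
\tau_1=\int_0^{Z_*}\frac{dZ}{W+Z},\qquad \tau_2=\int_{-Z_*}^0\frac{dZ}{W+Z}.
\end{equation}
Since $W+Z\le2w_*$, we have $\tau_1+\tau_2\ge a/3$.

The jump is governed by
\[
h(w)=g(w)-2Z_*=w-ab(w-w_*)^2(w+2w_*).
\]
By the theory of Fatou coordinates~\cite{Mi}, there is an entire function $\psi$ with $\psi(\theta+1)=h(\psi(\theta))$ that decreases from $w_*$ to $-2w_*$ along $\mathbb R$. It satisfies
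\begin{equation}\label{fatou}
\psi'(\theta+\alpha)/\psi'(\theta)\to1\qquad(\theta\to-\infty),
\end{equation}
locally uniformly in $\alpha\in\mathbb C$. Define $G$ on a strip about $\mathbb R$ by $G(0)=0$ and
\begin{equation}\label{G}
(2w_*-Z_*)\,G'(\theta)=-\sum_{n\in\mathbb Z}\psi'(\theta+n)-(w_*+Z_*).
\end{equation}
Integration gives $G(\theta+1)=G(\theta)+1$. The variation of $\ln h'$ on $[-2w_*,w_*]$ is $2\ln(1+a)-\ln(1-3a)<0.06$. By the chain rule and \eqref{fatou}, $|\psi'|$ varies by a factor of at most $e^{0.06}$ on any real unit interval. Hence $\sum|\psi'(\theta+n)|\ge3w_*e^{-0.06}$, and $G'\ge0.9$ on $\mathbb R$.

\state{Proposition 2}{Every sequence $\eta_j\downarrow0$ has a subsequence for which there are integers $N_j\sim(\tau_1+\tau_2)/\eta_j$ and reals $\omega_1,\omega_2$ with the following property. Put
\[
E_\sigma(\theta)=\omega_2+\sigma\tau_2+G(\theta+\omega_1+\sigma\tau_1).
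\]
Then for every integer $m$,
\[
F^{N_j+2m}_{-1+\eta_j+\sigma\eta_j^2}(\bx)\longrightarrow\Gamma\big(E_\sigma(\Theta(\bx))+2m\big),
\]
uniformly on a complex neighbourhood of each point $(\bx,\sigma)\in\mathcal U\times\mathbb R$.}

\step{Proof} Take a real reference orbit with parameter $\eta=\eta_j$, starting at a chosen point $\bx_*\in\mathcal U$. The subsequence and $N_j$ will depend only on this orbit. It suffices to follow a second orbit, marked by tildes, with parameter $\tilde\eta=\eta+\sigma_j\eta^2$ and initial point $\bx_j$, where $(\bx_j,\sigma_j)$ tends to a nearly real point $(\bx,\sigma)$.

Put $\tilde Z=\tilde\eta\tilde z$, $d_n=w_{n+1}-w_n$ and $\gamma_n=g'(w_n)$. Define a time lag $\alpha_n$ and a transverse error $e_n$ by
\[
\tilde Z_n=Z_n+\eta\alpha_ns_n,\qquad \tilde w_n=w_n+\alpha_nd_n+e_n .
\]
Let $\rho_n=d_n^2+|e_n|^2+\eta^2+z_n^{-2}$. Suppose that $|z|$ is large and that $w,Z,\alpha,e,1/s$ are bounded. The estimates below preserve these bounds inductively wherever they are used. Taylor's formula and \eqref{sf} give in turn
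\begin{align*}
s_{n+1}-s_n&=\gamma_nd_n-\eta s_n+O(d_n^2+z_n^{-2}),\\
\tilde s_n-s_n&=\alpha_n(s_{n+1}-s_n)+\gamma_ne_n+O(\rho_n),\\
\alpha_{n+1}s_{n+1}&=(\alpha_n+\sigma_j\eta)s_{n+1}+\gamma_ne_n+O(\rho_n),\\
\tilde w_{n+1}-w_{n+1}&=\alpha_nd_{n+1}+\gamma_ne_n+O(\rho_n).
\end{align*}
Consequently
\begin{align}
d_{n+1}&=\gamma_nd_n-2\eta s_n+O(d_n^2+\eta^2+z_n^{-2}),\notag\\
e_{n+1}&=\gamma_ne_n+O(\rho_n),\label{lag}\\
\alpha_{n+1}&=\alpha_n+\sigma_j\eta+O(|e_n|+\rho_n).\notag
\end{align}
In what follows, the limit $j\to\infty$ is always taken first.

\step{The upper branch} Fix a small $\delta>0$ and then a large $n_0$. At time $n_0$ both orbits converge to solutions with $\eta=0$. So $w-c$, $d$, $e$ and $\alpha-\Theta(\bx)+\Theta(\bx_*)$ are bounded there by a number $\varrho$ that tends to $0$ as $n_0\to\infty$.

Until $w_n\le w_*+\delta$, the factors $\gamma_n$ are positive and bounded away from $1$, and $z_n\asymp n$. Thus \eqref{sf} and \eqref{lag} give
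\begin{align}
|w_n-W(Z_n)|+|d_n|&=O(\varrho\bar\gamma^{\,n-n_0}+\eta+z_n^{-2}),\notag\\
e_n&=O(\varrho\bar\gamma^{\,n-n_0}+\eta^2+z_n^{-2}),\label{slow}
\end{align}
where $\bar\gamma<1$ and the constants depend on $\delta$. The sum of $|e_n|+\rho_n$ over these $O(1/\eta)$ steps is $O(\varrho+\eta+1/n_0)$. Since $n_0$ is arbitrary, this stage ends with
\[
\eta n=\tau_1+O(\delta),\qquad \alpha=\alpha_*+O(\delta),\qquad e=o(\eta),\qquad d\le-\eta w_*,
\]
where $\alpha_*=\Theta(\bx)-\Theta(\bx_*)+\sigma\tau_1$. The last inequality follows by iterating the first line of \eqref{lag}.

\step{The fold} Here the constants are independent of $\delta$. We claim that $d_n\le-\eta w_*$ while $|w_n-w_*|\le\delta$. If this holds up to time $n$, then $O(\delta/\eta)$ steps have been spent in this zone. So $Z_n=Z_*+O(\delta)$, $z_n^{-2}=O(\eta^2)$, $d_n=O(\delta)$ and $s_n\ge w_*$. Now \eqref{lag} gives
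\[
-d_{n+1}\ge(\gamma_n-C|d_n|)|d_n|+2\eta w_* ,
\]
which proves the claim. While $|e_n|\le|d_n|$ we also have $\rho_n=O(d_n^2)$, and hence
\[
|e_{n+1}/d_{n+1}|\le|e_n/d_n|+O(|d_n|).
\]
Since $w_n$ is monotone, $\sum|d_n|=O(\delta)$. So on leaving the zone we have $e/d=O(\delta)$ and $\alpha=\alpha_*+O(\delta)$.

At this exit $Z\to Z_*$. To see this, write $w_{n+1}=h(w_n)-2(Z_n-Z_*)+O(\eta)$. Crossing $w_*$ requires $Z_n\ge Z_*-O(\eta)$. On the other hand, once $Z_n-Z_*$ exceeds a fixed positive number, the exit occurs within a bounded number of steps.

\step{The jump} Let $n_1$ be the first time after the fold at which $w<0$. Pass to a subsequence with $w_{n_1}\to\psi(\omega)$. Then $w_{n_1+i}\to\psi(\omega+i)$ for each integer $i$.

By \eqref{fatou}, the lag at the exit places the second orbit on $\psi$ with a phase shift that tends to $\alpha_*$ as $\delta\to0$. Both orbits then follow $h$ in the limit. The quantity $D_n=(\tilde Z_n-Z_n)/\eta$ equals $(w_*+Z_*)\alpha_*+O(\delta)$ at the exit, and obeys
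\[
D_{n+1}=D_n+\tilde w_{n+1}-w_{n+1}+o(1).
\]
Letting $\delta\to0$, we obtain $\tilde w_{n_1+i}\to\psi(\omega+i+\alpha_*)$ and
\[
D_{n_1+i}\to(w_*+Z_*)\alpha_*+\sum_{n\le i}\big[\psi(\omega+n+\alpha_*)-\psi(\omega+n)\big].
\]
As $i\to+\infty$, the limits of $d$ and $e$ tend to $0$, and that of $s$ tends to $-(2w_*-Z_*)$. By \eqref{G}, the lag $D/s$ tends to $G(\omega+\alpha_*)-G(\omega)$.

\step{The lower branch} Start at time $n_1+i$ with $i$ large. The estimates \eqref{slow} hold on the lower branch as long as $z_n$ exceeds a large constant. Up to errors that vanish as $i$ and $z_n$ grow, the lag on return is
\[
\alpha_{**}=G(\omega+\alpha_*)-G(\omega)+\sigma\tau_2 .
\]
Let $N_j$ be the first odd time at which the reference orbit is back below a fixed large value of $z$. Count time from $N_j$ and reverse the signs of $z$ and $w$.

Along a subsequence, the reference orbit converges at each $n\le0$ to a solution with $\eta=0$ and $w_n-c=O(n^{-2})$. This is an incoming solution, say of phase $\theta_0$. Any limit of the second orbit has $\tilde w_n\to c$ and $\tilde z_n-z_n\to c\alpha_{**}$ as $n\to-\infty$. By uniqueness it is the incoming solution of phase $\theta_0+\alpha_{**}$. This phase is nearly real, so the finitely many steps up to time $2m$ meet no poles. The result follows with $\omega_1=\omega-\Theta(\bx_*)$ and $\omega_2=\theta_0-G(\omega)$.
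\done

We use the following form of the classical rescaling~\cite{DH,PT} twice.

\state{Lemma 3}{Let $\mathcal A_\sigma$ and $\mathcal B_\sigma$ be real analytic families of one dimensional maps. Suppose that $0$ is a non degenerate critical point of every $\mathcal A_\sigma$, that $\mathcal B_\sigma$ has a repelling fixed point $P_\sigma$, and that $\mathcal A_\sigma(0)-P_\sigma$ has a simple zero at $\sigma_*$. Suppose also that $0$ has a real backward orbit under $\mathcal B_{\sigma_*}$ which tends to $P_{\sigma_*}$ and meets no critical point of $\mathcal B_{\sigma_*}$ after its start. Then real affine rescalings of $\mathcal B_\sigma^r\circ\mathcal A_\sigma$, on regions shrinking to $(0,\sigma_*)$, converge to $u^2+t$ locally uniformly on $\mathbb C^2$ as $r\to\infty$.}

\step{Proof} Let $\Lambda_\sigma$ be the multiplier at $P_\sigma$. Let $L_\sigma$ be the Koenigs linearisation, with $L_\sigma(0)=P_\sigma$ and $L_\sigma(\Lambda_\sigma v)=\mathcal B_\sigma(L_\sigma(v))$. Continued along the backward orbit, it has a simple zero $v_\sigma$. Near $x=0$ write
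\[
L_\sigma^{-1}\mathcal A_\sigma(x)=\phi(\sigma)+\chi(\sigma)x^2+O(x^3).
\]
Since $\phi$ has a simple zero at $\sigma_*$, the equation $\phi(\sigma)=\Lambda_\sigma^{-r}v_\sigma$ has a root $\sigma_r\to\sigma_*$. Put $\Lambda=\Lambda_{\sigma_r}$, $x=c_1\Lambda^{-r}u$ and $\sigma=\sigma_r+c_2\Lambda^{-2r}t$. Then
\[
\mathcal B_\sigma^r\mathcal A_\sigma(x)=L_\sigma\Big(v_\sigma+\Lambda^{-r}\big[c_1^2\chi(\sigma_*)u^2+c_2\phi'(\sigma_*)t+o(1)\big]\Big).
\]
With $\ell=L'_{\sigma_*}(v_{\sigma_*})$, take $c_1=1/(\ell\chi(\sigma_*))$ and $c_2=c_1/(\ell\phi'(\sigma_*))$.
\done

Let $\mathbb D$ be the complex polydisc $|u|,|v|,|t|\le4$, and put
\[
\mathcal I_\eta=[-1+\eta,\ -1+\eta+7\eta^2/a].
\]

\state{Theorem 4}{Assume \eqref{region} and let $\varrho>0$. For every sufficiently small $\eta>0$ there are an integer $N\asymp1/\eta$, an affine map $t\mapsto\mu(t)$ of $[-4,4]$ into $\mathcal I_\eta$ with $|\mu'|\asymp\eta^2$, and real analytic local coordinates $(u,v)$ with the following property. The family $H=F^N_{\mu(t)}$ is holomorphic on $\mathbb D$ and satisfies
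\[
|H(u,v;t)-(u^2+t,0)|<\varrho\quad\text{on }\mathbb D .
\]}

\step{Proof} It suffices to prove this, with constants independent of $j$, along a subsequence of any sequence $\eta_j\downarrow0$. Take the subsequence of Proposition 2.

Since $|S(I)|>3$, there is $P\in I$ such that $S(P)\equiv S(\theta_c)\pmod2$ and $S(P)$ is at least $1/2$ from the ends of $S(I)$. Since $\partial_\sigma E_\sigma\ge0.9(\tau_1+\tau_2)\ge0.3a$, there are $\sigma_*\in(0,7/a)$ and an integer $m$ such that $\mathcal B_\sigma=E_\sigma\circ S+2m$ fixes $P$ at $\sigma_*$.

On $I$ we have $|\mathcal B_{\sigma_*}'|>4.5$. The image of $I$ contains $[P-0.45,P+0.45]\supset I$ and has length greater than $2$. So it contains a translate of $\theta_c$ by an even integer, which we rename $\theta_c$. The inverse branch gives a backward orbit from $\theta_c$ to $P$.

Choose $m'$ so that $\mathcal A_\sigma=E_\sigma\circ S+2m'$ satisfies $\mathcal A_\sigma(\theta_c)=\mathcal B_\sigma(P)$ for all $\sigma$. With $\Lambda=\mathcal B'_{\sigma_*}(P)$, we have at $\sigma_*$
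\[
\frac{d}{d\sigma}\big(\mathcal A_\sigma(\theta_c)-P_\sigma\big)=\frac{\Lambda}{\Lambda-1}\,\partial_\sigma\mathcal B_\sigma(P)\ne0 .
\]
Lemma 3 therefore applies, with origin at $\theta_c$. Fix a large $r$ and let $\theta(u)$, $\sigma(t)$ be its rescalings.

Define coordinates by $\bx=\Gamma(\theta(u))+(0,c_3v)$. They are regular by the last assertion of Lemma 1. By Proposition 2, the corresponding composition of $r+1$ excursions converges to a map whose $v$ component is zero. On $v=0$ its $u$ component is the rescaled $\mathcal B^r_\sigma\mathcal A_\sigma$. Its dependence on $v$ tends to zero with $c_3$. Take $c_3$ small, and then $j$ large.
\done

Thus any finite collection of hyperbolic cycles and non degenerate bifurcations of the quadratic family with $|t|<4$ recurs in every $\mathcal I_\eta$ with $\eta$ small.

\section{Intermittency \& Chaotic Attractors.}

By a \emph{chaotic attractor} we mean a physical SRB measure. This is an ergodic invariant probability with a positive Lyapunov exponent, absolutely continuous on unstable manifolds, whose basin has positive area.

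We use the main theorem of Berger~\cite{Be}: \emph{there is $t_1>-2$ such that, if $\mathcal E:\mathbb R^3\to\mathbb R^2$ has sufficiently small $C^2$ norm, then $(u^2+t,0)+\mathcal E(u,v,t)$ has a physical SRB measure for a set of $t$ filling more than half of $[-2,t_1]$.}

This applies to families given only on $\mathbb D$. Cut off $\mathcal E$ outside $|u|,|t|\le3$, and precompose it with a diffeomorphism of the $v$ axis onto $(-2,2)$ that is the identity on $[-1,1]$. Orbits reaching $|u|>3$ escape. So the measure, and a part of its basin of positive area, consist of orbits of the original family that stay in $\mathbb D$. By Theorem 4, the parameters with a chaotic attractor already have positive lower density at $\mu=-1$.

\state{Theorem 5}{Assume \eqref{region}. For every sufficiently small $\eta>0$, the interval $\mathcal I_\eta$ contains a value $\mu_c$ at which an iterate $F^{3N}_\mu$, $N\asymp1/\eta$, has a non degenerate saddle node. On one side of $\mu_c$ it gives a stable cycle on an interval of length $\asymp\eta^2$. On the other side, write its normal form as $X\mapsto X+A|\mu-\mu_c|+BX^2+\cdots$, with $A,B>0$.

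There is a neighbourhood $U$ of the saddle node with the following properties. Call an orbit of $F_\mu^{3N}$ intermittent if it alternates for ever between bursts outside $U$, of length bounded independently of $\mu$, and laminar phases in $U$, each complete one of length
\begin{equation}\label{law}
l=\frac{\pi}{\sqrt{AB}}\,|\mu-\mu_c|^{-1/2}+O\big(\big|\ln|\mu-\mu_c|\big|\big).
\end{equation}
Then, on this side of $\mu_c$:

(i) for every $\mu$ near $\mu_c$ there is a compact invariant set of intermittent orbits with positive topological entropy;

(ii) for a set of $\mu$ of positive lower density at $\mu_c$ there is a chaotic attractor whose basin contains a set of intermittent orbits of positive area.}

\step{Proof} By Theorem 4 it suffices to treat the third iterate of a real holomorphic family $H$ close to $(Q_t(u),0)$ on $\mathbb D$, where $Q_t(u)=u^2+t$. An SRB measure of an iterate gives one for $F_\mu$ by averaging its images.

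\step{The limit map} Put $T=Q_{-7/4}^3$. Then
\[
T(u)-u=\big(u^2-u-\tfrac74\big)\big(u^3+\tfrac12u^2-\tfrac94u-\tfrac18\big)^2 .
\]
The cubic has a simple root $u_*\in(-0.06,-0.05)$ and no other root in $[-1,1]$. Hence $T'(u_*)=1$ and $T''(u_*)<0$. The other points of this 3 cycle are $u_1<-1.7$ and $u_2>1.2$, so
\[
\partial_tQ_t^3(u_*)=1+2u_2(1+2u_1)<0 .
\]
The saddle node is therefore non degenerate.

We have $T'>0$ on $[u_*,0)$ and $T(0)=-7/256>u_*$. So $(u_*,0]$ is attracted monotonically to $u_*$. The attracting Fatou coordinate~\cite{Mi},
\begin{equation}\label{Phi}
\Phi(u)=\lim_{n\to\infty}\frac{T^n(u)-T^n(0)}{T^{n+1}(0)-T^n(0)},
\end{equation}
satisfies $\Phi\circ T=\Phi+1$. It is regular on $(u_*,0)$ and has a non degenerate critical point at $0$. Let $\Psi$ be the repelling parametrisation of $T$ at $u_*$, defined as $\psi$ was for $h$.

The point $P=\frac12-\sqrt2$ is a repelling fixed point, and $T(u)<u$ on $(P,u_*)$. Orbits there decrease until they reach or pass $P$. So $\Psi(\theta)=P$ has a least real root $\theta_P$. Moreover $\Psi'(\theta_P)\ne0$, because the critical orbit does not land on $P$. Finally, the inverse branch $u\mapsto-\sqrt{u+7/4}$ contracts $[-4/3,0]$ into $[-4/3,-0.6]$ and fixes $P$. Its third iterate is the inverse branch of $T$ used below.

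\step{The laminar length} By the implicit function theorem, the saddle node persists for $H^3$ at some $t_H$. So does its stable branch, on a $t$ interval of fixed length. Put $\lambda=t-t_H>0$. Take affine coordinates $(X,Y)$, close to $(u_*-u,v)$, that are centred at the saddle node and diagonalise its derivative. Let $U=\{|X|,|Y|\le\delta_0\}$, with $\delta_0$ a small absolute constant.

The second component of $H^3$ is uniformly small and has no linear term in $X$. Hence the inequality $|Y|\le\lambda+X^2$ holds on entering $U$ from $X<0$ and is preserved in $U$. With $A$ now referring to $\lambda$, it gives
\begin{equation}\label{V}
V_n:=X_{n+1}-X_n=(A\lambda+BX_n^2)\big(1+O(|X_n|+\lambda)\big).
\end{equation}
Each step contributes $1+O(|X_n|+\lambda)$ to $\int dX/(A\lambda+BX^2)$. The errors sum to $O(|\ln\lambda|)$, and the integral across $U$ is $\pi/\sqrt{AB\lambda}+O(1)$. Thus every complete passage obeys \eqref{law}.

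It remains to construct the orbits. We claim that, for $H$ close enough to the quadratic family, there is $C$ such that for all small $\lambda$:
\begin{itemize}
\item assertion (i) holds, with bursts of length at most $C$;
\item the interval $[\lambda,\lambda+C\lambda^{3/2}]$ contains a set of measure at least $\lambda^{3/2}/C$ with attractors as in (ii) and the same bound on bursts.
\end{itemize}
Tiling by such intervals then gives the density in (ii). If the claim were false, it would fail with $C=j$ for some $H_j\to(Q_t,0)$ and $\lambda_j\downarrow0$. So it is enough to verify it with a fixed $C$ along a subsequence of any such sequence.

\step{The limit of a passage} Let $A,B$ now denote the limiting coefficients, and put $\tau_0=\pi/(2\sqrt{AB})$. We show that, along a subsequence, there are integers $n_j$ and a real $\omega$ such that for every integer $m$
\begin{equation}\label{lav}
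H_j^{3(n_j+m)}\big(u,v;\,t_{H_j}+\lambda_j+\sigma\lambda_j^{3/2}\big)\to\big(\Psi(\Phi(u)+\omega+m+\tau_0\sigma),\,0\big).
\end{equation}
The convergence is uniform on a complex neighbourhood of each point $(u,v,\sigma)\in(u_*,0]\times\{0\}\times\mathbb R$. This is a version of the limits in~\cite{La,BSU} in which the family also varies.

Take the reference orbit $\bx_n=(X_n,Y_n)$ starting at $u=v=0$, with $\sigma=0$. In the zone $|X|\le\delta<\delta_0$, write a second orbit as
\[
\tilde\bx_n=\bx_n+\alpha_n(\bx_{n+1}-\bx_n)+(0,e_n).
\]
Here $|\bx_{n+1}-\bx_n|=O(V_n)$ and $\partial_YH_j^3\to0$. While $\alpha_n$ is bounded and $|e_n|\le V_n$, Taylor's formula gives
\begin{align*}
(\alpha_{n+1}-\alpha_n)V_{n+1}&=\sigma\lambda_j^{3/2}(A+O(\delta))+o(|e_n|)+O(V_n^2),\\
e_{n+1}&=o(|e_n|)+O(\lambda_j^{3/2}+V_n^2).
\end{align*}
On entry $e\to0$ as $j\to\infty$, so $e_n=O(\lambda_j^{3/2}+V_n^2)$ throughout the zone. Also $\sum V_n=O(\delta)$, and \eqref{V} gives
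\[
\sum_n\frac{A\lambda_j^{3/2}}{V_{n+1}}\longrightarrow\int_{\mathbb R}\frac{A\,dX}{(A+BX^2)^2}=\tau_0 .
\]
The lag therefore gains $\tau_0\sigma+O(\delta)$. By \eqref{Phi}, its value on entry tends to $\Phi(u)$ as $\delta\to0$. Let $n_j$ be the time at which the reference orbit leaves $U$, and take a subsequence on which its position then converges. As in the jump of Proposition 2, property \eqref{fatou} for $\Psi$ turns the exit lag into a phase shift. This proves \eqref{lav}.

\step{The bursts} Write $\mathcal A_\sigma(u)$ for the first component of the limit in \eqref{lav}.

For (i), let $\mathcal X=[T^3(0),T(0)]$, so that $\Phi(\mathcal X)=[1,3]$. For a suitable $m$, the map $\mathcal A_0$ sends an interior point of $\mathcal X$ to $\Psi(\theta_P)=P$ with non zero derivative. Pull $\mathcal X$ back $r$ times and $r+1$ times towards $P$, and then once by $\mathcal A_0$. For large $r$ this gives two disjoint intervals in the interior of $\mathcal X$, each expanded onto $\mathcal X$. These covering branches persist under the $C^1$ convergence in \eqref{lav}, which contracts $v$. For large $j$ they give a compact invariant set on which the two branches can be followed in any order. Its entropy is positive.

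For (ii), choose $m$ and $\sigma_*\in(0,2/\tau_0)$ with $\omega+m+\tau_0\sigma_*=\theta_P$. Lemma 3 applies to $\mathcal A_\sigma$ and $\mathcal B=T$. Fix $r$ large and then take $j$ large. After rescaling, $H_j^{3(n_j+m+r)}$ is as close as required to the quadratic family on $\mathbb D$. Berger's theorem gives chaotic attractors for a set of $\sigma\in(0,2/\tau_0)$ whose measure is bounded below independently of $j$.

In both cases each return consists of a monotone approach to $U$, one complete passage, a descent to $P$, and $r$ or $r+1$ steps along the inverse branch in reverse. For small $\delta_0$ only the passage meets $U$, and the other parts have bounded length. The orbits are thus intermittent, and the claim follows.
\done

\section{Synchronisation and Control by Coupling.}

The linear mutual coupling of~\cite{AA} is
\begin{equation}\label{coup}
x^{(i)}_{n+1}=g(y^{(i)}_n)+f(x^{(i)}_n)+\varepsilon x^{(3-i)}_n,\qquad
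y^{(i)}_{n+1}=-x^{(i)}_n+f(x^{(i)}_{n+1}),
\end{equation}
for $i=1,2$. A state is synchronised if the two maps agree. Stable means locally exponentially stable in all four variables.

\state{Theorem 6}{(i) Assume \eqref{region}. For every $\mu>-1$ sufficiently close to $-1$, there is an open interval of couplings $\varepsilon\asymp(1+\mu)^2$ for which \eqref{coup} has a stable synchronised cycle with one excursion per period.

(ii) Let $a=0.008$, $b=0.05$ and $-0.39\le\mu\le0.995$. Put $\varphi(x)=x(x-1)^2/(1+x^2)$, and let $x_*>1$ solve $(1-\mu)\varphi(x_*)=w_*$. Then \eqref{coup} has a stable synchronised fixed point for all $\varepsilon$ in an open interval with left end $2(1+a/3)w_*/x_*$.}

\step{Proof} (i) Put $\varepsilon=2\sigma\eta^2$. The coupling adds $-\varepsilon z_n^{(3-i)}-2(-1)^n\varepsilon$ to the first equation of \eqref{zw}. Repeat the proof of Proposition 2, treating both maps as second orbits of one uncoupled reference orbit, with $\tilde Z=(\eta+\sigma\eta^2)\tilde z$. Bounded lags give $z^{(1)}-z^{(2)}=O(1)$, so each map obeys
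\begin{align*}
\tilde z_{n+1}-\tilde z_n&=\tilde s_n-\sigma\eta Z_n+O(\eta^2+z_n^{-2}),\\
\tilde w_{n+1}&=(1-\eta)\tilde s_n-\tilde Z_n+O(\eta^2+z_n^{-2}).
\end{align*}
The only change in \eqref{lag} is that $\sigma\eta$ becomes $\sigma\eta(1-Z_n/s_n)$. The limit is therefore the product of two copies of the map in Proposition 2, with the positive integrand $W/(W+Z)^2$ in \eqref{tau}.

We can choose $\sigma$ in a fixed compact subinterval of $(0,\infty)$, and an integer $m$, so that $E_\sigma(S(\theta_c))+2m=\theta_c$. Then $(\Gamma(\theta_c),\Gamma(\theta_c))$ is a fixed point of the limit with all multipliers zero. For large $j$ and nearby $\sigma$ it continues to a locally unique stable fixed point of the iterate. Uniqueness and the symmetry of \eqref{coup} make it synchronised. This holds along a subsequence of every sequence $\eta_j\downarrow0$, and hence for all small $\eta$.

(ii) Since $f(x)=x-(1-\mu)\varphi(x)$, the synchronised fixed points with $x>1$ are given by
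\[
y=-(1-\mu)\varphi(x),\qquad \varepsilon=-(y+g(y))/x .
\]
Put $\gamma=g'(y)$. The sum and the difference of the two perturbations evolve by
\[
\begin{pmatrix}f'\pm\varepsilon&\gamma\\ f'(f'\pm\varepsilon)-1&\ \gamma f'\end{pmatrix},
\]
with determinant $\gamma$ and trace $(1+\gamma)f'\pm\varepsilon$. At $x_*$ we have $\gamma=1$ and $\varepsilon=2(1+a/3)w_*/x_*$. There both traces lie in $(-2,2)$ exactly when
\begin{equation}\label{two}
x\varphi'-\varphi>\frac{a\varphi}3,\qquad
w_*\Big(\frac{2+a/3}{x}+\frac{2(x+1)}{(x-1)(1+x^2)}\Big)<2 .
\end{equation}
Now $w_*=\sqrt{20/3}$ and $\varphi(3.72)<1.855<w_*/1.39$, so $x_*>3.72$. The first inequality holds because
\[
x\varphi'-\varphi>2-\frac6{1+x^2}>1.5,\qquad \frac{a\varphi}3=\frac{aw_*}{3(1-\mu)}<1.4 .
\]
The left side of the second inequality in \eqref{two} decreases with $x$ and is below $1.995$ at $x=3.72$.

For $x$ slightly above $x_*$, all four eigenvalues are therefore non real with modulus $\sqrt\gamma<1$. Finally $x\,d\varepsilon/dx=(1+\gamma)(1-f')-\varepsilon>0$ there, which gives the stated interval.
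\done

Part (i) applies at the intermittent parameters of Theorem 5, whose cycles make at least three excursions per period. Part (ii) reaches period one, and its range includes both values of $\mu$ at which the coupling was tested in~\cite{AA}.

\section{Conclusion}

At $a=0.008$, $b=0.05$, and throughout \eqref{region}, the GM map has infinitely many thresholds of Type I intermittency. At each, the law $\langle l\rangle\sim\pi(AB|\mu-\mu_c|)^{-1/2}$ holds on a chaotic invariant set for all nearby $\mu$ on one side, and on a chaotic attractor for a set of $\mu$ of positive lower density. The windows recur because a change of order $(1+\mu)^2$ in $\mu$ turns the return phase through a full period. A coupling of the same order is enough to produce a stable synchronised cycle.

The thresholds obtained here lie near $\mu=-1$ and have long periods. We have not estimated how near, and the particular 7 and 10 cycle thresholds of~\cite{AA} remain numerical observations. The attractors and synchronised states constructed here may coexist with other attractors. The sizes of their basins are left open.

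\end{document}
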